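\documentclass[11pt,oneside,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\K}{\mathrm{K}}

\begin{document}

\title{\bf\large\MakeUppercase{Power laws in preferential attachment graphs:
a short proof and the exact rate}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
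Ross showed that the in-degree of a uniformly chosen vertex in a linear
preferential attachment graph with $n$ vertices and $m$ edges per vertex is
within $O(\log(n)/n)$ of its power law limit in total variation. We give a
short elementary proof, which also removes the logarithm: the distance lies
between $1/((m+1)n)$ and $(2m+1)/n$. The argument rests on a one-sided
pointwise inequality that is preserved exactly as the graph grows.
\end{abstract}

\section{Introduction}

Barab\'asi and Albert~\cite{baal99} proposed that heavy tailed degrees in
networks arise because new vertices prefer to link to well connected ones.
The resulting power law was established rigorously in~\cite{brst01}, and
Chapter~8 of~\cite{vdh17} gives an account of the subject. For the standard
family of linear models, Ross~\cite[Theorem~1.2]{ros13} bounded the total
variation distance between the in-degree of a random vertex and its limit by a
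constant times $\log(n)/n$.

Our main result, Theorem~\ref{thmmain} below, contains that theorem and shows
that the true order is $1/n$. The proof uses one induction and a comparison of
two random variables with the same mean. It needs neither Stein's method nor
asymptotic estimates.

We begin with the model. Fix $m\in\IN$ and $\delta>-m$, and throughout write
\[
a=2+\delta/m>1,\qquad r=m+\delta=m(a-1).
\]
At step $t=1,2,\ldots$, add a point $t$ and an edge directed from $t$ to one of
the points $1,\ldots,t$. Given the past, the edge goes to $v$ with probability
\begin{equation}\label{rule}
\frac{d_{t-1}(v)+a-1}{at-1},
\end{equation}
where $d_{t-1}(v)$ counts the earlier edges directed to $v$, loops included.
In particular, the first edge is a loop. The graph $G_n^{m,\delta}$ is obtained
after $mn$ steps by merging each block
\[
V_i=\{m(i-1)+1,\ldots,mi\},\qquad i=1,\ldots,n,
\]
into a single vertex $i$ and keeping all the edges. Let $W_n$ be the in-degree
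of a uniformly chosen vertex of $G_n^{m,\delta}$.

The limit of $W_n$ is a mixture of the negative binomial laws $\NB(r,p)$, which
put mass $\frac{\Gamma(r+k)}{k!\,\Gamma(r)}p^r(1-p)^k$ on
$k\in\IZ_+=\{0,1,\ldots\}$.

\begin{definition}\label{defk}
Let $\K(m,\delta)$ be the mixture $\NB(r,U^{1/a})$, where $U$ is uniform on
$(0,1)$. We write $\pi(k)$ and $\pi(A)$ for the masses it gives to a point $k$
and a set $A$, so that $\pi(-1)=0$.
\end{definition}

For probability measures $\mu,\nu$ on $\IZ_+$, the total variation distance is
\begin{equation}\label{dtv}
\dtv(\mu,\nu)=\sup_{A\subseteq\IZ_+}\bigl(\mu(A)-\nu(A)\bigr)
=1-\sum_{k\geq0}\min\{\mu(k),\nu(k)\}.
\end{equation}
No absolute value is needed in the supremum, since $A$ can be replaced by its
complement.

\begin{theorem}\label{thmmain}
For all $m,n\in\IN$ and $\delta>-m$,
\[
\frac{1}{(m+1)n}\leq\dtv\bigl(\law(W_n),\K(m,\delta)\bigr)\leq\frac{2m+1}{n}.
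\]
\end{theorem}

Ross's bound $C_{m,\delta}\log(n)/n$, for $n\geq2$, follows with
$C_{m,\delta}=(2m+1)/\log 2$. All we use about the limit is the following
familiar recursion. Here $\I[\,\cdot\,]$ denotes an indicator.

\begin{lemma}\label{lempi}
For $k\in\IZ_+$,
\begin{equation}\label{pirec}
(k+r+a)\pi(k)=(k-1+r)\pi(k-1)+a\,\I[k=0].
\end{equation}
\end{lemma}

We pause to compare Theorem~\ref{thmmain} with earlier work. The rate
$\log(n)/n$ was proved for $m=1$, $\delta=0$ by Pek\"oz, R\"ollin and
Ross~\cite{prr13}, and in general in~\cite{ros13}. Both papers approximate the
degree of each fixed vertex using Stein's method and a size bias construction.
The same rate was obtained for related models by Ford~\cite{for09}, using
couplings, and by Betken, D\"oring and Ortgiese~\cite{bdo19}, using a Stein
operator for the limit itself.

The closest argument to ours is that of Grechnikov~\cite[Theorem~1]{gre12}, who
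proved for the present model that
\[
|\IP(W_n=k)-\pi(k)|\leq\frac{C_{m,\delta}}{n(k+m)}.
\]
Summing over $k\leq mn$ gives another proof of Ross's theorem. Grechnikov works
with the standard recursion for expected degree counts, and propagates a
two-sided, degree dependent error bound through a nested induction. The
comparison of these counts with $(t-1/a)\pi$, which we use below, already
appears in his proof. What we add is that a one-sided bound suffices, that for
suitable chains it holds with no error term, and that a block can be replaced
by such a chain at a summable cost. To our knowledge the order $1/n$ has not
been established before.

To state the one-sided bound we define the chains. The $s$th chain behaves like
the in-degree of a block whose $m$ points all arrive together at step $s$.

\begin{definition}\label{defy}
For an integer $s>m$, let $(Y_{s,t})_{t\geq0}$ be the Markov chain with
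$Y_{s,t}=0$ for $t<s$ which, at each step $t\geq s$, increases by one with
probability $(Y_{s,t-1}+r)/(at-1)$ and otherwise stays put.
\end{definition}

These are probabilities because $Y_{s,t-1}\leq t-1$ and, as $r=m(a-1)$,
\begin{equation}\label{valid}
k+r\leq at-1\qquad\text{whenever $k\leq t-1$ and $t\geq m$.}
\end{equation}

\begin{theorem}\label{thmdom}
For all $t\geq m$ and $k\in\IZ_+$,
\[
\I[k=0]+\sum_{s=m+1}^{t}\IP(Y_{s,t}=k)\leq\Bigl(t+1-\frac1a\Bigr)\pi(k).
\]
\end{theorem}

\begin{remark}
Summed over $k$, the two sides differ by $m-1/a$, whatever the value of $t$.
This is the source of the rate $1/n$. Passing from a one-sided pointwise bound
to total variation is a standard device, familiar from the separation distance
for Markov chains.
\end{remark}

Section~\ref{secdom} proves Lemma~\ref{lempi} and Theorem~\ref{thmdom}.
Section~\ref{secpa} compares the chains with the graph and deduces
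Theorem~\ref{thmmain}.

\section{Power law approximation}\label{secdom}

\begin{proof}[Proof of Lemma~\ref{lempi}]
Since $U^{1/a}$ has density $ap^{a-1}$ on $(0,1)$, the beta integral gives
\[
\pi(k)=\frac{a\,\Gamma(r+k)}{k!\,\Gamma(r)}\int_0^1p^{r+a-1}(1-p)^k\,dp
=\frac{a\,\Gamma(r+a)\,\Gamma(k+r)}{\Gamma(r)\,\Gamma(k+r+a+1)}.
\]
Hence $\pi(0)=a/(r+a)$, and $\pi(k)/\pi(k-1)=(k-1+r)/(k+r+a)$ for $k\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdom}]
Call the left hand side $N_t(k)$, and set $N_t(-1)=0$. We use induction on $t$.
For $t=m$ the sum is empty, and
\[
\Bigl(m+1-\frac1a\Bigr)\pi(0)=\frac{r+a+m-1}{r+a}\geq1.
\]

Now let $t>m$. If $k\geq t$ then $N_t(k)=0$, because $Y_{s,t}\leq t-m$. So
suppose $k\leq t-1$. As $Y_{t,t-1}=0$, we have
$N_{t-1}(k)=\sum_{s=m+1}^{t}\IP(Y_{s,t-1}=k)$, and running step $t$ of these
chains gives
\[
N_t(k)=\frac{at-1-k-r}{at-1}\,N_{t-1}(k)+\frac{k-1+r}{at-1}\,N_{t-1}(k-1)+\I[k=0].
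\]
The first coefficient is non-negative by~\eqref{valid}. The second is positive
unless $k=0$, in which case its term vanishes. We may therefore insert the
induction hypothesis $aN_{t-1}\leq(at-1)\pi$, and by~\eqref{pirec},
\begin{align*}
aN_t(k)&\leq(at-1-k-r)\pi(k)+(k-1+r)\pi(k-1)+a\,\I[k=0]\\
&=(at-1+a)\pi(k).\qedhere
\end{align*}
\end{proof}

\section{Proof for the preferential attachment graph}\label{secpa}

Let $D_{i,t}$ be the number of edges among the first $t$ that are directed into
$V_i$, so that $D_{i,mn}$ is the in-degree of vertex $i$ in $G_n^{m,\delta}$. A
block acquires its initial weight $r$ in $m$ equal instalments. The next result
says that it may as well acquire all of it at one of those $m$ steps, chosen at
random.

\begin{theorem}\label{thmblock}
Let $2\leq i\leq n$, and let $S_i$ be uniform on $V_i$ and independent of the
chains of Definition~\ref{defy}. Then
\[
\dtv\bigl(\law(D_{i,mn}),\law(Y_{S_i,mn})\bigr)\leq\frac{m(m-1)}{(i-1)^2}.
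\]
\end{theorem}

We first derive the upper bound in Theorem~\ref{thmmain}, and then prove
Theorem~\ref{thmblock}. The lower bound, which is not needed for Ross's
theorem, comes last.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thmmain}]
The distances in Theorem~\ref{thmblock} are also at most one, so their sum over
$i$ is at most
\[
m+m(m-1)\sum_{j>m}j^{-2}\leq 2m-1.
\]
Let $A\subseteq\IZ_+$. Bounding the term $i=1$ by one, and then applying
Theorem~\ref{thmdom} with $t=mn$, we obtain
\begin{align*}
n\,\IP(W_n\in A)=\sum_{i=1}^n\IP(D_{i,mn}\in A)
&\leq 2m+\frac1m\sum_{s=m+1}^{mn}\IP(Y_{s,mn}\in A)\\
&\leq 2m+\frac{mn+1}{m}\,\pi(A)\leq 2m+1+n\,\pi(A).
\end{align*}
Divide by $n$ and use~\eqref{dtv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmblock}]
Write $S=S_i$, $D_t=D_{i,t}$ and $Y_t=Y_{S,t}$. Both processes are zero at time
$m(i-1)$. At step $t$ the number of points of $V_i$ present is
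$m\,\IP(S\leq t)$. So by~\eqref{rule} and Definition~\ref{defy}, given the past
(which for $Y$ includes $S$), the two processes increase by one at step $t$
with respective probabilities
\begin{equation}\label{jumps}
\frac{D_{t-1}+r\,\IP(S\leq t)}{at-1}\qquad\text{and}\qquad
\frac{Y_{t-1}+r\,\I[S\leq t]}{at-1}.
\end{equation}
For $t>mi$ these are the same transition rule. Applying a common Markov kernel
cannot increase total variation distance, so it is enough to compare $D_{mi}$
with $Y_{mi}$.

Taking expectations in~\eqref{jumps} shows that $\IE D_t$ and $\IE Y_t$ satisfy
the same linear recursion. Thus $D_{mi}$ and $Y_{mi}$ have a common mean
$\lambda$. Let $X$ be either of them. It is a sum of $m$ indicators, one for
each step $t\in V_i$, and by~\eqref{jumps} each indicator has conditional
probability, given the past, at most
\begin{equation}\label{small}
\frac{m-1+r}{at-1}\leq\frac{am}{am(i-1)}=\frac1{i-1}.
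\end{equation}
Summing over ordered pairs of distinct steps gives
$\IE[X(X-1)]\leq\varepsilon$, where $\varepsilon=m(m-1)/(i-1)^2$. On $\IZ_+$ we
have $\I[x=0]\geq1-x$ and $\I[x=1]\geq x-x(x-1)$, and so
\[
\IP(X=0)\geq1-\lambda,\qquad\IP(X=1)\geq\lambda-\varepsilon.
\]
These bounds hold for both choices of $X$. By the second formula
in~\eqref{dtv}, the distance is at most
$1-(1-\lambda)-(\lambda-\varepsilon)=\varepsilon$.
\end{proof}

\begin{remark}
For the rate $\log(n)/n$ alone, the moment comparison can be skipped.
By~\eqref{small}, each of $D_{mi}$ and $Y_{mi}$ is non-zero with probability at
most $m/(i-1)$. This bounds their distance, and summing over $i$ produces the
logarithm.
\end{remark}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thmmain}]
We compare the masses at zero. For $2\leq i\leq n$, \eqref{jumps} gives
\[
\IP(D_{i,mn}=0)=\prod_t\IE f_t(S_i),\qquad
\IP(Y_{S_i,mn}=0)=\IE\prod_t f_t(S_i),
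\]
where the products run over $m(i-1)<t\leq mn$ and
$f_t(s)=1-r\,\I[s\leq t]/(at-1)$. Each $f_t$ is non-decreasing, and
non-negative by~\eqref{valid}. Chebyshev's inequality
$\IE[f(S)g(S)]\geq\IE f(S)\,\IE g(S)$ for non-decreasing $f$ and $g$, applied
repeatedly, shows that $\IP(D_{i,mn}=0)\leq\IP(Y_{S_i,mn}=0)$. Vertex~$1$
carries a loop, so by Theorem~\ref{thmdom},
\[
mn\,\IP(W_n=0)\leq\sum_{s=m+1}^{mn}\IP(Y_{s,mn}=0)
\leq mn\,\pi(0)+\Bigl(1-\frac1a\Bigr)\pi(0)-1.
\]
Finally, $(1-1/a)\pi(0)=(a-1)/(r+a)\leq1/(m+1)$, because
$r+a=(m+1)(a-1)+1$. Hence $\pi(0)-\IP(W_n=0)\geq1/((m+1)n)$.
\end{proof}

\end{document}
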